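\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step~#1.}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wGa}{\widetilde{\Gamma}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

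\begin{document}
\title{Local and functional limit theorems for non-centered random walks on nilpotent covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks on nilpotent covering graphs that need not be symmetric, centered or aperiodic. Under a second moment condition we prove a semigroup central limit theorem (CLT) and a local CLT which is uniform in the end point. The transition probability is of order $n^{-D/2}$, where $D$ depends on the drift. For locally finite graphs we expand the transition probability to every order, with a Gaussian remainder. We deduce the optimal rate $n^{-1/2}$ in $\ell^1$ and over convex sets, and a functional CLT in a H\"older norm with a polynomial rate. The last result removes the centered condition from the invariance principle of Ishiwata, Kawabi and Namba. The local CLT settles, for discrete nilpotent groups, the lattice case left open by B\'enard and Breuillard. We end with some explicit examples.

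\medskip\noindent
{\bf AMS Classification (2020):} 60F17, 60F05, 60B15, 60J10, 22E25
\end{abstract}

\section{Introduction}

The long time behavior of a random walk on a periodic graph depends both on the group of periods and on the asymmetry of the walk. When the group is abelian, Fourier analysis gives central and local limit theorems with or without a drift; see Kotani--Sunada \cite{KS} and Ishiwata--Kawabi--Kotani \cite{IKK}. By Gromov's theorem, the study of a general group of polynomial growth reduces to that of a covering graph $X$ of a finite graph whose covering group $\Gamma$ is torsion free and nilpotent.

Much is known in this setting for {\it centered} walks, that is, walks whose mean velocity in the abelianization vanishes. Hebisch--Saloff-Coste \cite{HS} proved Gaussian bounds for symmetric walks on groups. Alexopoulos \cite{A} proved Gaussian bounds and a local CLT for centered finitely supported walks. Ishiwata \cite{I} proved a local CLT for symmetric walks on nilpotent covering graphs. Namba \cite{N} obtained Edgeworth expansions against smooth test functions in the centered case, and Katsuda \cite{K} recently gave expansions of every order for the simple random walk with fixed end points. For local CLTs on nilpotent Lie groups, see Diaconis--Hough \cite{DH} and Hough \cite{H}.

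Our starting point is the work of Ishiwata, Kawabi and Namba \cite{IKN} on non-symmetric walks on $X$. They proved a functional CLT in a H\"older space under the centered condition, and raised the problem of removing that condition. A drift changes the scale of the fluctuations, as Tutubalin \cite{T} had observed on the Heisenberg group. The right scaling was found by B\'enard and Breuillard \cite{BB1}, who introduced a {\it weight filtration} depending on the drift. For products of independent, identically distributed elements of a nilpotent Lie group, they proved a CLT, a Berry--Esseen bound for smooth test functions and an invariance principle in H\"older topology. In \cite{BB2} they proved a local CLT for non-lattice measures with a moment of order greater than $D+2$, where $D$ is the homogeneous dimension of the filtration. They pointed out that the lattice case remained open, apart from the centered walks of \cite{A} and \cite{DH}. Sub-Gaussian concentration in the same scale was proved by Brieussel--Tessera--Zheng \cite{BTZ}.

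In this paper we treat non-centered walks on $X$, down to the scale of a single vertex. Theorem \ref{LLT} is a semigroup CLT and a uniform local CLT under a second moment condition, which is the optimal condition already on $\Z$. It allows any drift and any period, and it allows the covariance to be degenerate. For locally finite graphs, Theorem \ref{EXP} gives an expansion of the transition probability to every order with a Gaussian remainder. Corollary \ref{BE} gives the rate $n^{-1/2}$ in $\ell^1$ and over convex sets. Theorem \ref{FCLT} is a functional CLT without the centered condition and with a polynomial rate. To our knowledge, for non-centered walks these local results are new even on Cayley graphs.

The filtration and the limiting diffusion are those of \cite{BB1}, slightly extended to cover degenerate covariances. The main new point is a Lipschitz estimate for the transition probability in the scale of that filtration (Proposition \ref{reg}). One difficulty is that the filtration need not be rational with respect to $\Gamma$. We avoid it by proving that every invariant pseudo-metric on space-time in which the walk is diffusive is dominated by the homogeneous norm (Lemma \ref{box}). We apply this to a pseudo-metric built from the $\ell^2$ norm. Controlling the dependence on the starting point by the increments of a convex functional is an idea used for the entropy in \cite{EK, BDKY}. The passage from there to a uniform bound is a version of Nash's argument.

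The paper is organized as follows. Section 2 contains the framework and the results. Section 3 collects algebraic facts and a tail estimate. The main results are proved in Section 4, and Section 5 gives examples. The letters $C$ and $c$ denote positive constants whose values may vary. They never depend on the time $n$ or on the vertices.

\section{Framework and Results}

Let $\Gamma$ be a finitely generated torsion free nilpotent group acting freely on a connected graph $X=(V,E)$. Let $\pi:X\to X_0=(V_0,E_0)$ be the quotient map. We suppose that $V_0$ is finite and $E_0$ is at most countable. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$, and $E_x$ is the set of edges with origin $x$. Let $p:E\to[0,1]$ be $\Gamma$-invariant, with $\sum_{e\in E_x}p(e)=1$ and $p(e)+p(\bar e)>0$. It defines a Markov chain $(w_n)$ with laws $\Pb_x$, transition matrix $P$ and transition probabilities $p(n,x,y)$.

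As in \cite{IKN}, the induced chain on $V_0$ is assumed irreducible. We write $P_0$ for its matrix, $K$ for its period and $m$ for its invariant probability. We put $m(x)=m(\pi x)$ for $x\in V$ and $\widetilde m(e)=m(o(e))p(e)$.

Let $G$ be the Malcev completion of $\Gamma$. We identify $G$ with its Lie algebra $\g$ by the exponential map, so that the unit is $0$ and the inverse of $z$ is $-z$. The product is written $z\cdot z'$. A {\it periodic realization} is a $\Gamma$-equivariant map $\Phi:V\to G$, and we put $d\Phi(e)=\Phi(o(e))^{-1}\cdot\Phi(t(e))$. We always suppose that the classes of the $d\Phi(e)$ in $\g/[\g,\g]$ are absolutely summable over $E_0$ with the weights $p(e)$. Choose $\rho\in\g$ whose class is the {\it asymptotic direction} $\sum_{e\in E_0}\widetilde m(e)d\Phi(e)$ mod $[\g,\g]$. Solving a Poisson equation on $V_0$ gives a {\it modified harmonic realization} $\Phi_0$, that is, one for which
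\begin{equation}\label{harm}
\sum_{e\in E_x}p(e)\zeta(e)\equiv0 \bmod[\g,\g]\quad(x\in V),\qquad\text{where }\ \zeta(e):=d\Phi_0(e)\cdot(-\rho).
\end{equation}

We next describe the scaling. The fluctuations live in the ideal
$$\h:=[\g,\g]+\mathrm{span}\{\zeta(e)\,|\,p(e)>0\},$$
which equals $\g$ unless the covariance is degenerate. We exclude the trivial case $\h=\{0\}$ and put $d=\dim\h$. Consider iterated brackets whose entries are either elements of $\h$, counted with weight $1$, or the vector $\rho$, counted with weight $2$, with at least one entry of the first kind. Let $\h_k$ be the span of those of total weight at least $k$, and let $\kappa$ be the largest $k$ with $\h_k\ne\{0\}$. Choose splittings $\h_k=\m_k\oplus\h_{k+1}$ and a Euclidean norm $\|\cdot\|$ making the $\m_k$ orthogonal. For $z=\sum_kz^{(k)}$ with $z^{(k)}\in\m_k$, put
$$\delta_\ve z=\sum_k\ve^kz^{(k)},\qquad|z|=\max_k\|z^{(k)}\|^{1/k},\qquad D=\sum_kk\dim\m_k .$$
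We use the following two conditions.

\smallskip
{\bf (M)} $\sum_{e\in E_0}p(e)|\zeta(e)|^2<\infty$.\qquad\qquad{\bf (F)} $E_0$ is finite.

\smallskip\noindent
The setting of \cite{IKN} is {\bf (F)}, which implies {\bf (M)}.

The {\it space-time group} is $\wG=\h\times\R$ with the product
$$(z,t)\cdot(z',t')=(z\cdot e^{t\,\ad\rho}z',\,t+t').$$
Its Lie algebra is $\h\oplus\R T$ with $[T,z]=[\rho,z]$. Put $\delta_\ve(z,t)=(\delta_\ve z,\ve^2t)$ and $|(z,t)|=\max(|z|,|t|^{1/2})$. The products $a*_\ve b=\delta_\ve(\delta_{1/\ve}a\cdot\delta_{1/\ve}b)$ converge as $\ve\to0$ to a product $*=*_0$, which defines the {\it limit group}. Let $V_1,\dots,V_{d_1}$ be a basis of $\m_1$ and let $\beta\in\m_2$ be such that
$$\sum_iV_i\otimes V_i=\sum_{e\in E_0}\widetilde m(e)\,\zeta^{(1)}(e)\otimes\zeta^{(1)}(e),\qquad\beta=\sum_{e\in E_0}\widetilde m(e)\,\zeta^{(2)}(e).$$
Regard these vectors and $T$ as left invariant vector fields on $(\wG,*)$. Let $\wY_t=(Y_t,t)$ be the diffusion started at $0$ with generator
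$$\A=\frac12\sum_iV_i^2+\beta+T .$$
Its semigroup is $Q_tf(a)=\E f(a*\wY_t)$. We define its increments by $(Y_{s,t},t-s)=\wY_s^{-1}*\wY_t$. In the centered case we may take $\rho=0$. Then $\h=\g$, the filtration is the lower central series, and $Y$ is the diffusion of \cite{IKN}.

It remains to describe the vertices that can be reached at time $n$. Let $\sim$ be the equivalence relation on $V\times\Z$ generated by $(o(e),k)\sim(t(e),k+1)$ for $p(e)>0$. Put
$$A_n(x)=\{y\,|\,(y,n)\sim(x,0)\},\qquad H=\{\gamma\in\Gamma\,|\,\gamma x\in A_0(x)\}.$$
Clearly $p(n,x,y)=0$ for $y\notin A_n(x)$. By Lemma \ref{lattice} below, $H$ does not depend on $x$ and is a cocompact lattice in $(\h,\cdot)$. Let $\upsilon$ be its covolume for Lebesgue measure. For $y\in A_n(x)$ we set
$$Z_n(x,y)=\Phi_0(x)^{-1}\cdot\Phi_0(y)\cdot(-n\rho)\in\h,\qquad z_n(x,y)=\delta_{n^{-1/2}}Z_n(x,y),$$
and we write $Z_{i,j}=Z_{j-i}(w_i,w_j)$. The rescaled walk has the transition operator
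$$\cL_\ve U(a,v)=\sum_{e\in(E_0)_v}p(e)\,U\big(a*_\ve\delta_\ve(\zeta(e),1),\,t(e)\big)\qquad(a\in\wG,\ v\in V_0).$$
Our first main result is the following.

\begin{tm}\label{LLT}
Assume {\bf (M)}.

\noindent{\rm(1)} For every continuous $f$ on $\wG$ vanishing at infinity,
$$\lim_{n\to\infty}\ \max_{0\le k\le n}\ \sup_{a,v}\big|\cL_{n^{-1/2}}^kf(a,v)-Q_{k/n}f(a)\big|=0 .$$
{\rm(2)} The law of $Y_1$ has a bounded continuous density $q$, and
$$\lim_{n\to\infty}\ \sup_{x\in V,\ y\in A_n(x)}\Big|\frac{n^{D/2}\,p(n,x,y)}{K\upsilon\,m(y)}-q\big(z_n(x,y)\big)\Big|=0 .$$
\end{tm}

For locally finite graphs we can say much more.

\begin{tm}\label{EXP}
Assume {\bf (F)}. There are smooth functions $q_j^{v',v}$ on $\h$ $(j\ge0,\ v',v\in V_0)$, with $q_0^{v',v}=q$, which have the following property. For every $N\ge0$ there are $C,c>0$ such that, for all $n\ge1$, $x\in V$ and $y\in A_n(x)$,
$$\Big|\frac{n^{D/2}\,p(n,x,y)}{K\upsilon\,m(y)}-\sum_{j=0}^Nn^{-j/2}q_j^{\pi x,\pi y}(z)\Big|\le Cn^{-(N+1)/2}e^{-c|z|^2},\qquad z=z_n(x,y).$$
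Each $q_j^{v',v}$ and each of its derivatives is $O(e^{-c|z|^2})$ for some $c>0$. In particular, $p(n,x,y)\le Cn^{-D/2}\exp(-c|Z_n(x,y)|^2/n)$.
\end{tm}

\begin{co}\label{BE}
Assume {\bf (F)}. Then
\begin{gather*}
\sum_{y\in A_n(x)}\big|p(n,x,y)-K\upsilon\,m(y)\,n^{-D/2}q(z_n(x,y))\big|\le Cn^{-1/2},\\
\sup_{B\subset\h\ \mathrm{convex}}\big|\Pb_x(\delta_{n^{-1/2}}Z_{0,n}\in B)-\Pb(Y_1\in B)\big|\le Cn^{-1/2}.
\end{gather*}
\end{co}

Finally, we state the functional CLT. Let $\Phi$ be a periodic realization with $\Phi_0(x)^{-1}\cdot\Phi(x)\in\h$ for all $x$. This is no restriction when $\h=\g$. Define $Z^\Phi_{i,j}$ in the same way as $Z_{i,j}$, with $\Phi$ in place of $\Phi_0$.

\begin{tm}\label{FCLT}
Assume {\bf (F)} and let $0\le\alpha<1/2$. There are $C,c>0$ such that, for all $n$ and $x$, the walk started at $x$ and the diffusion $Y$ can be coupled so that
$$\Pb\Big(\max_{0\le i<j\le n}\frac{\big|\delta_{n^{-1/2}}Z^\Phi_{i,j}-Y_{i/n,\,j/n}\big|}{((j-i)/n)^\alpha}>Cn^{-c}\Big)\le Cn^{-c}.$$
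\end{tm}

We add some comments. In Theorem \ref{FCLT} the $k$-th layer is measured against $|t-s|^{k\alpha}$, as in the H\"older topology of rough path theory. We compare increments at the times $i/n$, so no interpolation has to be chosen. The range $\alpha<1/2$ is optimal, but we do not determine the best exponent $c$. For rough path versions of Donsker's theorem in the centered case, see \cite{BFH}, and see \cite{CD} for rates.

Walks on $\Z$ show that neither the exponent $2$ in {\bf (M)} nor the rate in Corollary \ref{BE} can be improved. There is no matching Gaussian lower bound in general, since $q$ may vanish on an open set \cite{BB1}.

The theorems apply to Cayley graphs of arbitrary finitely generated groups of polynomial growth. One takes for $\Gamma$ a torsion free nilpotent subgroup of finite index. The chain on the quotient is irreducible, because $X_0$ is connected and the uniform measure is invariant. A finite second moment for the word length implies {\bf (M)}. We do not treat measures on $G$ that generate a non-discrete subgroup.

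\section{Preparations}

\subsection{The limit group}

Modulo $[\g,\g]$, every $\gamma\in\Gamma$ is a signed sum of vectors $d\Phi_0(e)$ with $p(e)>0$. Hence $\g=\h+\R\rho$, and so $\h_2=[\g,\g]$. In particular, the vectors $\zeta^{(1)}(e)$ with $p(e)>0$ span $\m_1$, and (\ref{harm}) says that $\sum_{e\in E_x}p(e)\zeta^{(1)}(e)=0$.

By definition, $[\h_i,\h_j]\subset\h_{i+j}$ and $[\rho,\h_i]\subset\h_{i+2}$. Give weight $k$ to the coordinates on $\m_k$ and weight $2$ to $t$. The Campbell--Baker--Hausdorff formula then yields the following property.

\smallskip\noindent
{\bf (P)} The $\m_k$-component of $(z,t)\cdot(z',t')-(z,t)$ is a polynomial. Each of its monomials has weight at most $k$ and contains a coordinate of $z'$. In particular, it involves $z^{(j)}$ only for $j<k$.

\smallskip\noindent
The formula for $*_\ve$ is obtained by multiplying each monomial of weight $j$ by $\ve^{k-j}$. Thus the product and the inverse for $*_\ve$ are polynomial in all variables, including $\ve\in[0,1]$. The dilations are automorphisms of $*$. We also obtain
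\begin{gather}
|a*_\ve b|\le C(\ve+|a|+|b|),\qquad|a^{-1}|\le C(\ve+|a|)\qquad(a,b\in\wG),\label{tri}\\
\|(z*_\ve\delta_\ve b-z)^{(k)}\|\le C\ve(1+|z|)^{k-1}\qquad(z\in\h,\ b\text{ in a bounded subset of }\h).\label{cell}
\end{gather}
Lebesgue measure is a Haar measure on each group $(\h,*_\ve)$, and $\det\delta_\ve=\ve^D$ on $\h$.

The quotient $\h_k/\h_{k+1}$ is spanned by the brackets of weight exactly $k$, and in these each entry $z\in\h$ may be replaced by $z^{(1)}$. Hence {\it the Lie algebra of $(\wG,*)$ is generated by $\m_1$ and $T$}.

The coordinates of $\wY_t$ are linear combinations of iterated Stratonovich integrals, so their moments of all orders are locally bounded in $t$. The process $\wY$ has independent increments, and $Y_{s,t}$ has the law of $\delta_{\sqrt{t-s}}Y_1$.

\subsection{The lattice $H$}

The map $(z,t)\mapsto(z\cdot t\rho,t)$ embeds $\wG$ in $G\times\R$. It follows that
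\begin{equation}\label{chen}
(Z_n(x,y),n)\cdot(Z_{n'}(y,y'),n')=(Z_{n+n'}(x,y'),n+n').
\end{equation}
For $y\in A_n(x)$, the pair $(Z_n(x,y),n)$ is a product of factors $(\zeta(e),1)^{\pm1}$. This shows that $Z_n(x,y)$ lies in $\h$.

By $\Gamma$-invariance, only finitely many starting points need to be considered. Whenever a starting point $x$ is fixed, {\it we normalize $\Phi_0(x)=0$}. To do so, replace $\Phi_0$ by $\Phi_0(x)^{-1}\cdot\Phi_0$ and $\Gamma$ by its conjugate; this changes neither $\zeta$, nor $Z_n$, nor $\upsilon$. With this normalization, $Z_n(x,hy)=h\cdot Z_n(x,y)$ for $h\in H$.

The group $\Gamma\times\Z$ acts on $V\times\Z$ and preserves $\sim$. We regard
$$\wGa=\{(\gamma,k)\in\Gamma\times\Z\,|\,(\gamma x,k)\sim(x,0)\}$$
as a subgroup of $\wG$ through $(\gamma,k)\mapsto(Z_k(x,\gamma x),k)$. Then $H$ is the kernel of the time coordinate on $\wGa$.

Let $\theta:V_0\to\Z/K\Z$ label the cyclic classes, so that $\theta(t(e))=\theta(o(e))+1$ when $p(e)>0$. Each class has $m$-measure $1/K$. Given $x\in V$ and $v\in V_0$, we call $n$ {\it admissible} if $\theta(v)=\theta(\pi x)+n$.

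\begin{lm}\label{lattice}
{\rm(1)} The group $H$ does not depend on $x$, contains $[\Gamma,\Gamma]$, and is a cocompact lattice in $(\h,\cdot)$.

\noindent{\rm(2)} The set $O_n=\{y\in A_n(x)\,|\,\pi y=v\}$ is a single $H$-orbit if $n$ is admissible, and is empty otherwise.
\end{lm}

\pf (1) Since $X$ is connected and $p(e)+p(\bar e)>0$, every $y$ satisfies $(y,k)\sim(x,0)$ for some $k$. Hence $H$ does not depend on $x$, and $\wGa$ projects onto $\Gamma$. Commutators in $\wGa$ have time coordinate $0$, so $H\supset[\Gamma,\Gamma]$.

The subgroup $H$ of $\h$ is discrete, and $[\Gamma,\Gamma]$ is cocompact in $[G,G]$ (see \cite[Chapter II]{R}). It therefore suffices to show that a linear form $\omega$ on $\h$ which vanishes on $[\g,\g]$ and on $H$ is zero. The map $(z,t)\mapsto\omega(z)$ is a homomorphism on $\wG$. On $\wGa$ it equals $bt$ for some constant $b$. By irreducibility, every vertex is joined to $\Gamma x$ by a lift of one of finitely many fixed paths of positive probability. Hence $\omega(Z_{0,n})=bn+O(1)$.

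By (\ref{harm}), $\omega(Z_{0,n})$ is a martingale of mean zero. So $b=0$, and the martingale is bounded and converges. Every $e\in E_0$ with $p(e)>0$ is used infinitely often, so $\omega(\zeta(e))=0$. Thus $\omega=0$.

(2) The quantity $\theta(\pi y)-n$ is constant on the classes of $\sim$. Two points of $O_n$ differ by an element of $\Gamma$, which lies in $H$ by definition. Suppose $n$ is admissible. For large $j$ there are a loop of length $jK$ at $\pi x$ and a path of length $n+jK$ from $\pi x$ to $v$, both of positive probability. Following the loop backward and then the path forward gives a point of $O_n$. \qed

Fix a bounded Borel set $\Omega\subset\h$ whose translates $h\cdot\Omega$ $(h\in H)$ partition $\h$. Its volume is $\upsilon$. Comparing volumes by means of (\ref{tri}), we get
\begin{equation}\label{count}
cR^D\le\#\{h\in H\,|\,|h|\le R\}\le CR^D\qquad(R\ge1).
\end{equation}
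Note also that $\{Z_n(x,y)\,|\,y\in O_n\}=H\cdot b$ for some $b\in\Omega$.

\subsection{A tail estimate}

The next lemma is a version for covering graphs of the concentration inequality in \cite{BTZ}. We use the inequality $\|\sum_id_i\|_{L^\nu}^2\le(\nu-1)\sum_i\|d_i\|_{L^\nu}^2$, which holds for martingale differences $d_i$ and $\nu\ge2$ (Rio \cite{Rio}).

\begin{lm}\label{tail}
Under {\bf (F)}, we have $\Pb_x(|Z_{0,n}|\ge R\sqrt n)\le Ce^{-cR^2}$ for all $R>0$.
\end{lm}

\pf We prove by induction on $k$ that $\|Z_{0,i}^{(k)}\|_{L^\nu}\le C(\nu n)^{k/2}$ for all $i\le n$ and $\nu\ge2$. The lemma then follows from Markov's inequality with $\nu$ a small multiple of $R^2$.

Let $e_{i+1}$ be the edge used at step $i+1$. By {\bf (P)}, $Z^{(k)}_{0,i+1}-Z^{(k)}_{0,i}$ is a linear combination of products $M(Z_{0,i},i)M'(\zeta(e_{i+1}))$ of monomials, where $M'$ has weight $j\ge1$ and $M$ has weight at most $k-j$. By the induction hypothesis and H\"older's inequality, such a product has $L^\nu$ norm at most $C(\nu n)^{(k-j)/2}$. The terms with $j\ge2$ contribute at most $Cn(\nu n)^{(k-2)/2}$ in total. The terms with $j=1$ are martingale differences by (\ref{harm}), so they contribute at most $C(\nu n)^{1/2}(\nu n)^{(k-1)/2}$. \qed

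\section{Proof of main results}

From now on $\ve=n^{-1/2}$ whenever $n$ is given.

\subsection{Proof of Theorem \ref{LLT} (1)}

Since $\cL_\ve$ and $Q_s$ are contractions, we may take $f$ in the Schwartz space $\mathcal S$ of $\wG$. The product $*$ is polynomial and $\wY_s$ has all moments. So, by It\^o's formula, $s\mapsto Q_sf$ is a smooth curve in $\mathcal S$ and $\partial_sQ_sf=\A Q_sf$.

Let $g$ range over a bounded subset of $\mathcal S$. If $|\zeta|\le1/\ve$, Taylor's formula in the group $(\wG,*_\ve)$ gives, uniformly in $a$,
\begin{equation}\label{taylor}
g\big(a*_\ve\delta_\ve(\zeta,1)\big)=g(a)+\ve\,\zeta^{(1)}_\ve g(a)+\ve^2\Big(T+\zeta^{(2)}+\frac12(\zeta^{(1)})^2\Big)g(a)+O\big(\ve^3(1+|\zeta|)^3\big).
\end{equation}
Here $\zeta^{(1)}_\ve$ is the left invariant field for $*_\ve$, which is linear in $\zeta^{(1)}$. The other fields are those of $*$. If $|\zeta|>1/\ve$, then (\ref{taylor}) holds with the error $O(\ve^2|\zeta|^2)$, because every term is of that size. Now sum over the edges. By (\ref{harm}), {\bf (M)} and dominated convergence,
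$$\cL_\ve g(a,v)=g(a)+\ve^2\A_vg(a)+o(\ve^2),\qquad\A_v=T+\sum_{e\in(E_0)_v}p(e)\Big(\zeta^{(2)}(e)+\frac12\zeta^{(1)}(e)^2\Big).$$

Since $\sum_vm(v)\A_v=\A$, there are linear combinations $\mathcal B_v$ of the operators $\A_{v'}$ with $\sum_{v'}P_0(v,v')\mathcal B_{v'}-\mathcal B_v=\A-\A_v$. The function $W_s(a,v)=Q_sf(a)+\ve^2\mathcal B_vQ_sf(a)$ satisfies
$$\cL_\ve W_s=W_s+\ve^2\A Q_sf+o(\ve^2)=W_{s+\ve^2}+o(\ve^2),$$
uniformly in $a$, $v$ and $s\in[0,1]$. Adding up at most $n$ such errors proves the assertion. \qed

We record a consequence. For bounded continuous $f$ on $\h$ and along admissible $n$,
\begin{equation}\label{weak}
\E_x\big[f(\delta_\ve Z_{0,n});\,\pi w_n=v\big]\longrightarrow Km(v)\,\E f(Y_1).
\end{equation}
Indeed, for fixed $k$, $\delta_\ve Z_{0,n-k}$ converges in law to $Y_1$, and it differs from $\delta_\ve Z_{0,n}$ by a term tending to $0$ in probability. It remains to use the Markov property at time $n-k$, and the fact that $P_0^k(v',v)$ is close to $Km(v)$ when $k$ is large and $\theta(v)=\theta(v')+k$.

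\subsection{Regularity of the transition probability}

We assume {\bf (M)} in this subsection. Call a pseudo-metric $\varrho$ on $V\times\Z$ {\it diffusive} if it is invariant under $\Gamma\times\Z$ and
$$\E_x\big[\varrho\big((x,0),(w_k,k)\big)^2\big]\le k\qquad(x\in V,\ k\ge1).$$

\begin{lm}\label{box}
There is $C>0$ such that every diffusive $\varrho$ satisfies
$$\varrho\big((x,0),(x',0)\big)\le C\big(1+|Z_0(x,x')|\big)\qquad(x\in V,\ x'\in Hx).$$
\end{lm}

\pf Fix $x$. The function $\ell(\gamma,k)=\varrho((x,0),(\gamma x,k))$ on $\wGa$ is symmetric and subadditive. We must show that $\ell(h)\le C(1+|h|)$ on $H$. The case $k=1$ of the definition gives $\varrho((o(e),0),(t(e),1))\le p(e)^{-1/2}$. Hence, for each fixed $g\in\wGa$, the number $\ell(g)$ is bounded independently of $\varrho$.

\step1 It suffices to find $R_0$ with the following property: if $\varrho$ is diffusive, $R\ge R_0$, $h\in H$ and $|h|\le R$, then some $h'\in H$ satisfies
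\begin{equation}\label{half}
\ell(h')\le R_0R,\qquad|h'^{-1}\cdot h|\le R/2 .
\end{equation}
Indeed, we can apply this repeatedly until the remaining factor lies in the finite set $\{h\in H\,|\,|h|\le R_0\}$. This gives $\ell(h)\le2R_0|h|+C$.

Suppose that no such $R_0$ exists. Then for every $j$ there are a diffusive $\varrho_j$, with associated function $\ell_j$, a radius $R_j\ge j$, and an element $h_j$ with $|h_j|\le R_j$, for which (\ref{half}) fails with $R_0=j$. Passing to a subsequence, we may assume that $\delta_{1/R_j}h_j\to h_\infty$.

\step2 Let $k=[R_j^2]$. By (\ref{weak}), the variables $|Z_{0,k}|/\sqrt k$ are tight. By this and Chebyshev's inequality, there is a trajectory with $|Z_{0,k}|\le CR_j$ and $\varrho_j((x,0),(w_k,k))\le2R_j$. Extend it by one of finitely many fixed paths, so that it ends in $\Gamma x$. We obtain $g_j\in\wGa$ with $\ell_j(g_j)\le CR_j$ and $|g_j|\le CR_j$, whose time coordinate is $R_j^2+O(1)$. Passing to a further subsequence, we have $\delta_{1/R_j}g_j\to g$, where $g$ has time coordinate $1$.

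\step3 Let $S\subset\h$ be the set of all limits of sequences $\delta_{1/R_j}h_j'$ with $h_j'\in H$ and $\ell_j(h'_j)=O(R_j)$. Since $*_\ve$ is continuous in $\ve$, the set $S$ is a subgroup of $(\h,*)$. Since $H$ is normal in $\wGa$, it is invariant under conjugation by $g^{\pm1}$. For $h\in H$ and $s\in\R$, the sequence $h'_j=h^{[sR_j]}$ shows that $sh^{(1)}\in S$.

Therefore $S$ contains the one-parameter subgroups in the directions $\mathrm{Ad}(g)^ih^{(1)}$, for $i\in\Z$ and $h\in H$. So it contains the connected subgroup whose Lie algebra $\mathfrak s\subset\h$ is generated by these vectors. Here all Lie operations are those of the limit group. By Lemma \ref{lattice}, $\mathfrak s\supset\m_1$. Also, $\mathfrak s$ is invariant under the unipotent map $\mathrm{Ad}(g)$, and hence under its logarithm $\ad(\log g)$.

It follows that $\mathfrak s+\R\log g$ is a subalgebra. It contains $\m_1$ and an element of $T+\h$. By Section 3.1, it therefore spans the Lie algebra of $(\wG,*)$ modulo the derived algebra. By nilpotency it is the whole Lie algebra. Hence $\mathfrak s=\h$ and $S=\h$.

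In particular $h_\infty\in S$. So there are $h_j'\in H$ with $\ell_j(h_j')=O(R_j)$ and $\delta_{1/R_j}(h_j'^{-1}\cdot h_j)\to0$. For large $j$, this contradicts the choice of $h_j$. \qed

\begin{pr}\label{reg}
For all $n\ge1$, $x,y\in V$ and $x'\in Hx$,
$$p(n,x,y)\le Cn^{-D/2},\qquad|p(n,x,y)-p(n,x',y)|\le C\big(1+|Z_0(x,x')|\big)\,n^{-(D+1)/2}.$$
\end{pr}

\pf For a signed measure $\nu$ on $V$, put $\|\nu\|_2^2=\sum_y\nu(y)^2/m(y)$. Since $mP=m$, we have $\|\nu P\|_2\le\|\nu\|_2$. Write $p^x_n=p(n,x,\cdot)$. Let $\mathcal F\subset V$ be a set of representatives of $V_0$, and put $I(n)=\sum_{x\in\mathcal F}m(x)\|p_n^x\|_2^2$. This sequence is non-increasing.

\step1 We have $p^x_n=\E_x[p_{n-k}^{w_k}]$, and $m$ is invariant. Hence
\begin{equation}\label{var}
\sum_{x\in\mathcal F}m(x)\,\E_x\|p_{n-k}^{w_k}-p_n^x\|_2^2=I(n-k)-I(n)\qquad(k\le n).
\end{equation}
For $N\ge1$, define a $\Gamma\times\Z$-invariant pseudo-metric by
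$$\varrho_N\big((x,s),(x',s')\big)^2=\sum_{n\in\Z}\big\|\mathbf 1_{\{N<n-s\le2N\}}\,p^x_{n-s}-\mathbf 1_{\{N<n-s'\le2N\}}\,p^{x'}_{n-s'}\big\|_2^2 .$$
We claim that
$$\sum_{x\in\mathcal F}m(x)\,\E_x\big[\varrho_N\big((x,0),(w_k,k)\big)^2\big]\le3kI(N).$$
If $k\le N$, the terms with $N+k<n\le2N$ contribute at most $kI(N)$, by (\ref{var}) and telescoping. Each of the other $2k$ nonzero terms contributes at most $I(N)$. If $k>N$, there are only $2N$ nonzero terms, and each contributes at most $I(N)$. This proves the claim.

Thus $cI(N)^{-1/2}\varrho_N$ is diffusive. We apply Lemma \ref{box} and use that $\|p_n^x-p_n^{x'}\|_2$ is non-increasing in $n$. This gives
\begin{equation}\label{grad2}
\|p_n^x-p_n^{x'}\|_2\le C\big(1+|Z_0(x,x')|\big)\big(I(N)/N\big)^{1/2}\qquad(n\ge2N).
\end{equation}

\step2 Let $R\ge1$, and let $\nu$ be the uniform probability on $\{hx\,|\,h\in H,\ |h|\le R\}$. By (\ref{count}) and (\ref{grad2}),
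$$\|p^x_{2N}\|_2\le\|\nu P^{2N}\|_2+\|p_{2N}^x-\nu P^{2N}\|_2\le CR^{-D/2}+CR\big(I(N)/N\big)^{1/2}.$$
Take $R=\eta\sqrt N$ with $\eta>0$ small, and put $a_N=N^{D/4}I(N)^{1/2}$. For $N\ge\eta^{-2}$ we get $a_{2N}\le C\eta^{-D/2}+C\eta\,a_N$, with $C$ independent of $\eta$. Choose $\eta$ with $C\eta\le1/2$. Then $a_N$ is bounded along the powers of $2$, and by monotonicity $I(n)\le Cn^{-D/2}$ for all $n\geq 1$.

\step3 By $\Gamma$-invariance, $\sum_{u\in V}p(n,u,y)^2\le\sum_{u\in\mathcal F}\|p_n^u\|_2^2\le Cn^{-D/2}$. Split the time $n$ into two nearly equal parts and apply the Cauchy--Schwarz inequality to the Chapman--Kolmogorov equation. Both assertions now follow from Step 2 and (\ref{grad2}). \qed

\subsection{Proof of Theorem \ref{LLT} (2)}

Fix $x\in V$ and $v\in V_0$, and let $n$ be admissible. For $y\in O_n$, we write
$$z_y=z_n(x,y),\qquad r_n(y)=\frac{n^{D/2}p(n,x,y)}{K\upsilon\,m(v)} .$$
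We have $z_{hy}=\delta_\ve h*_\ve z_y$ and $p(n,x,hy)=p(n,h^{-1}x,y)$. So Proposition \ref{reg} gives $r_n\le C$ and $|r_n(hy)-r_n(y)|\le C(\ve+|\delta_\ve h|)$.

Let $\varphi_\eta\ge0$ be continuous, supported in $\{|z|\le\eta\}$, and of integral $1$. The Riemann sums $\upsilon\ve^D\sum_h\varphi_\eta(\delta_\ve h)$ tend to $1$. Hence, uniformly in $y\in O_n$,
\begin{align*}
\frac{1}{Km(v)}\E_x\big[\varphi_\eta\big(\delta_\ve Z_{0,n}*_\ve(-z_y)\big);\,\pi w_n=v\big]
&=\upsilon\ve^D\sum_{h\in H}\varphi_\eta(\delta_\ve h)\,r_n(hy)\\
&=r_n(y)+O(\eta)+o(1).
\end{align*}
By (\ref{weak}), the left-hand side equals $q_\eta(z_y)+o(1)$, where $q_\eta(z)=\E\,\varphi_\eta(Y_1*(-z))$. This is also uniform in $y$. For bounded $z_y$ it follows from equicontinuity, and for large $z_y$ both quantities are small by tightness. Thus
$$\limsup_{n\to\infty}\ \sup_{y\in O_n}|r_n(y)-q_\eta(z_y)|\le C\eta .$$
The points $z_y$ become dense in $\h$ as $n\to\infty$, so $\|q_\eta-q_{\eta'}\|_\infty\le C(\eta+\eta')$. Therefore $q_\eta$ converges uniformly, as $\eta\to0$, to a bounded continuous function $q$. The measures $q_\eta(z)\,dz$ converge weakly to the law of $Y_1$, so $q$ is its density. Letting $\eta\to0$ in the last display completes the proof. \qed

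\subsection{Proof of Theorem \ref{EXP}}

We assume {\bf (F)} from now on, and keep the notation of Section 4.3. For $\xi\in\h^*$, put
$$\phi_n(\xi)=\frac1{Km(v)}\E_x\big[e^{i\la\xi,\delta_\ve Z_{0,n}\ra};\,\pi w_n=v\big]=\upsilon\ve^D\sum_{y\in O_n}r_n(y)e^{i\la\xi,z_y\ra}.$$
We first expand $\phi_n$, with an error that grows polynomially in $\xi$. The method is the perturbation theory of eigenprojections, carried out with formal series of differential operators.

\begin{lm}\label{formal}
There are continuous functions $\psi_j$ on $\h^*$, with $\psi_0(\xi)=\E e^{i\la\xi,Y_1\ra}$, such that for every $N\geq 0$ and all admissible $n$,
$$\Big|\phi_n(\xi)-\sum_{j=0}^N\ve^j\psi_j(\xi)\Big|\le C\ve^{N+1}(1+\|\xi\|)^{C_N}.$$
\end{lm}

\pf Let $\mathcal O$ be the space of functions of $(\xi,a)\in\h^*\times\wG$ which are smooth in $a$, and each of whose $a$-derivatives is continuous and polynomially bounded in $(\xi,a)$. This space is preserved by $Q_s$ and by differential operators in $a$ with polynomial coefficients. We write $O_*(t)$ for a quantity bounded by $Ct(1+\|\xi\|+\|a\|)^C$.

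Taylor expansion of $\cL_\ve$ in $\ve$ gives a formal series $\sL=P_0+\sum_{j\ge1}\ve^jL_j$. Each $L_j$ is a $V_0\times V_0$ matrix of differential operators with polynomial coefficients. Put $M=N+2$. For a formal series $W$ with coefficients in $\mathcal O^{V_0}$, let $[W]$ be the sum of its terms of order at most $M$. Then
\begin{equation}\label{trunc}
\cL_\ve[W]=[\sL W]+O_*(\ve^{M+1}).
\end{equation}
By Lemma \ref{tail}, applying $\cL_\ve^k$ to a term $O_*(t)$ and evaluating at $(0,\pi x)$ gives $O_*(t)$, uniformly in $k\le n$. We have to expand
$$Km(v)\phi_n(\xi)=\cL_\ve^nU(0,\pi x),\qquad U\big((z,t),v'\big)=e^{i\la\xi,z\ra}\mathbf 1_{\{v'=v\}}.$$

\step1 The spectrum of $P_0$ consists of the $K$-th roots of unity, which are simple eigenvalues, and of a part contained in a disc $|\lambda|<\lambda_0<1$. Off the spectrum, define the formal resolvent
$$\mathsf R(\lambda)=\sum_{i\ge0}(\lambda-P_0)^{-1}\big((\sL-P_0)(\lambda-P_0)^{-1}\big)^i .$$
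Each of its coefficients is a finite sum of fixed operators multiplied by rational functions of $\lambda$. Integrate $(2\pi i)^{-1}\mathsf R(\lambda)$ around a root of unity $\omega$, and over the circle $|\lambda|=\lambda_0$. This gives formal series $\Pi_\omega$ and $\Pi_\circ$. By the resolvent identity, they are idempotents which commute with $\sL$ and add up to the identity.

We have $\sL^k\Pi_\circ=(2\pi i)^{-1}\oint_{|\lambda|=\lambda_0}\lambda^k\mathsf R(\lambda)\,d\lambda$. So $W_k=[\sL^k\Pi_\circ U]$ satisfies $W_k=O_*(\lambda_0^k)$ and $\cL_\ve W_k-W_{k+1}=O_*(\lambda_0^k\ve^{M+1})$. By telescoping, $\cL_\ve^n[\Pi_\circ U](0,\pi x)=O_*(\ve^{M+1})$.

Let $J_\omega$ be multiplication by $\omega^{\theta(\cdot)}$. Then $\sL J_\omega=\omega J_\omega\sL$, and so $\Pi_\omega=J_\omega\Pi_1J_\omega^{-1}$. Hence $\Pi_\omega U=\Pi_1U$ on the cyclic class of $v$. Since $n$ is admissible, $\pi w_n$ lies in this class. Therefore
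\begin{equation}\label{slow}
m(v)\phi_n(\xi)=\cL_\ve^n[\Pi_1U](0,\pi x)+O_*(\ve^{M+1}).
\end{equation}

\step2 Let $\iota:\mathcal O\to\mathcal O^{V_0}$ be the inclusion of the functions that are constant on $V_0$. Let $\mu:\mathcal O^{V_0}\to\mathcal O$ be the average with respect to $m$. Then $\Pi_1=\iota\mu+O(\ve)$. Put $\sE=\Pi_1\iota(\mu\Pi_1\iota)^{-1}$, so that $\mu\sE=1$.

If $W=\Pi_1W$, then $W=\sE\mu W$. Indeed, the difference is fixed by $\Pi_1$ and killed by $\mu$, so it cannot have a lowest nonzero coefficient. It follows that $\sL\sE=\sE\Lambda$, where $\Lambda=\mu\sL\sE$.

Write $\sE=\iota+\sum_{j\ge1}\ve^jE_j$ and $\Lambda=1+\sum_{j\ge1}\ve^j\Lambda_j$, and note that $\mu E_j=0$. The computation (\ref{taylor}) gives $L_1\iota=0$ and $\mu L_2\iota=\A$. At first order, the relation $\sL\sE=\sE\Lambda$ reads $P_0E_1=E_1+\iota\Lambda_1$. This forces $\Lambda_1=0$ and $E_1=0$. At second order we then find $\Lambda_2=\A$.

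\step3 We look for a formal series $f(s)=\sum_j\ve^jf_j(s)$, with $0\le s\le1$, such that
$$f(0)=\mu\Pi_1U,\qquad\sum_{i\ge0}\frac{\ve^{2i}}{i!}\partial_s^if(s)=\Lambda f(s).$$
At order $j+2$ the equation reads $\partial_sf_j=\A f_j+g_j$, where $g_j$ is obtained from $f_0,\dots,f_{j-1}$ by differential operators in $(s,a)$ with polynomial coefficients. We solve it by
$$f_j(s)=Q_sf_j(0)+\int_0^sQ_{s-s'}g_j(s')\,ds' .$$
By induction, $f_j$ and all its $s$-derivatives lie in $\mathcal O$, with bounds that are uniform in $s$.

Put $W(s)=[\sE f(s)]$. Then $W(0)=[\Pi_1U]$. By (\ref{trunc}) and Taylor's formula in $s$, we have $\cL_\ve W(s)=W(s+\ve^2)+O_*(\ve^{M+1})$. Telescoping over $n=\ve^{-2}$ steps gives
$$\cL^n_\ve[\Pi_1U](0,\pi x)=W(1)(0,\pi x)+O_*(\ve^{N+1}).$$
Define $m(v)\psi_j$ to be the $j$-th coefficient of $\sE f(1)(0,\pi x)$. The coefficient of order zero is $m(v)\E e^{i\la\xi,Y_1\ra}$. Together with (\ref{slow}), this proves the lemma. \qed

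The next lemma controls the high frequencies. We write $\widehat F(\xi)=\int_\h F(z)e^{i\la\xi,z\ra}dz$.

\begin{lm}\label{smooth}
Let $A>0$ and $0<\eta\le1/8$. For large admissible $n$ there is $F_n\in C_c^\infty(\h)$ such that

{\rm(i)} $|r_n(y)-F_n(z_y)|\le Cn^{-A}$ for $y\in O_n$;

{\rm(ii)} $|\widehat F_n(\xi)|\le Cn^{-A}\|\xi\|^{-d-1}$ for $\|\xi\|\ge n^{2\eta}$;

{\rm(iii)} $|\widehat F_n(\xi)-\phi_n(\xi)|\le Cn^{-A}$ for $\|\xi\|\le n^{1/4}$.
\end{lm}

\pf Put $\eta'=\eta/(2\kappa)$, $R=n^{1/2-\eta'}$ and $A'=A+2D$. Fix an integer $k\ge2A'/\eta'$ and let $l=[n/k]$.

\step1 Let $u\in V$ and $u'\in Hu$, with $|Z_0(u,u')|\le R$. By (\ref{count}), there are at most $Cl^{D/2}(\log l)^D$ vertices $y\in A_l(u)$ with $|z_l(u,y)|\le\log l$. We use Proposition \ref{reg} for these vertices, and Lemma \ref{tail} with (\ref{tri}) for the others. For large $n$, this gives
\begin{equation}\label{grad1}
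\sum_y|p(l,u,y)-p(l,u',y)|\le C(\log l)^DR\,l^{-1/2}\le n^{-\eta'/2}.
\end{equation}
Fix $\chi\in C_c^\infty(\h)$ supported in $\{|z|\le1\}$, with $0\le\chi\le1$ and $\chi(0)=1$. Define a Markov kernel by
$$J(u,u')=\chi\big(\delta_{1/R}Z_0(u,u')\big)/N(u)\qquad(u'\in Hu),$$
where $N(u)\ge1$ is the normalizing constant. By (\ref{grad1}), each row of $\Delta=P^l-JP^l$ has $\ell^1$ norm at most $n^{-\eta'/2}$. Iterating the identity $P^j=JP^j+\Delta P^{j-l}$, we obtain
$$P^n=\sum_{i=0}^{k-1}\Delta^iJP^{n-il}+\Delta^kP^{n-kl}.$$
The entries of the last term are at most $n^{-A'}$ in absolute value.

\step2 Let $y\in O_n$. We have $p(j,hu,y)=p(j,u,h^{-1}y)$. Substituting $y'=h^{-1}y$ and using (\ref{chen}), we get
\begin{equation}\label{bump}
\Delta^iJP^{n-il}(x,y)=\sum_{u}\sum_{y'\in O_n}\frac{\Delta^i(x,u)\,p(n-il,u,y')}{N(u)}\,\chi\Big(\delta_{n^{\eta'}}\big(a^{-1}*_\ve(z_y,1)*_\ve b^{-1}\big)\Big).
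\end{equation}
Here $a=\delta_\ve(Z_{il}(x,u),il)$ and $b=\delta_\ve(Z_{n-il}(u,y'),n-il)$, and the inverses are taken for $*_\ve$. The argument of $\chi$ has time coordinate $0$. The coefficients in (\ref{bump}) do not depend on $y$, and their absolute values add up to at most $2^k$.

We have $|\Delta|\le P^l+JP^l$ entrywise. So, by (\ref{tri}) and Lemma \ref{tail}, the terms with $|a|>n^{\eta'}$ or $|b|>n^{\eta'}$ contribute $O(\exp(-cn^{2\eta'}))$. Discard these terms, replace $z_y$ by a variable $z\in\h$, sum over $i$, and multiply by $n^{D/2}/(K\upsilon m(v))$. This defines $F_n$, and
\begin{equation}\label{close}
|r_n(y)-F_n(z_y)|\le Cn^{D/2-A'}\qquad(y\in O_n),
\end{equation}
which gives (i).

By (\ref{tri}), $F_n$ is supported in $\{|z|\le Cn^{\eta'}\}$. On this set, all derivatives of the argument of $\chi$ are $O(n^{2\kappa\eta'})=O(n^\eta)$. Hence every derivative of $F_n$ of order $j$ is bounded by $C_jn^{D/2+j\eta}$. Integration by parts gives
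$$|\widehat F_n(\xi)|\le C_jn^{D/2+D\eta'}\big(n^\eta/\|\xi\|\big)^j,$$
and (ii) follows by taking $j$ large.

\step3 Let $\|\xi\|\le n^{1/4}$. Put $g(Z)=F_n(\delta_\ve Z)e^{i\la\xi,\delta_\ve Z\ra}$ and $\mathsf G(b)=\sum_{h\in H}g(h\cdot b)$. Then $\mathsf G$ is a smooth function on the compact connected manifold $H\backslash\h$, and its mean is $\widehat F_n(\xi)/(\upsilon\ve^D)$.

Let $X_1,\dots,X_d$ be a basis of left invariant vector fields on $(\h,\cdot)$. They descend to $H\backslash\h$ and preserve its volume. A smooth function on $H\backslash\h$ differs from its mean by at most a constant times the largest supremum of its $X_i$-derivatives. These derivatives have mean zero, so the inequality can be iterated:
$$\sup\big|\mathsf G-\widehat F_n(\xi)/(\upsilon\ve^D)\big|\le C_j\max_{i_1,\dots,i_j}\sup|X_{i_1}\cdots X_{i_j}\mathsf G| .$$
In the variable $z=\delta_\ve Z$, the field $X_i$ becomes the left invariant field for $*_\ve$ in the direction $\delta_\ve X_i$. On the support of $F_n$, its coefficients and their derivatives are $O(\ve n^\eta)$. So each differentiation of $g$ gains a factor $O(\ve n^\eta(n^\eta+\|\xi\|))=O(n^{-1/8})$. The sum defining $\mathsf G$ has at most $Cn^D$ nonzero terms. Taking $j$ large, and $b$ as at the end of Section 3.2, we find
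$$\upsilon\ve^D\sum_{y\in O_n}F_n(z_y)e^{i\la\xi,z_y\ra}=\widehat F_n(\xi)+O(n^{-A}).$$
Finally, $r_n(y)$ and $F_n(z_y)$ both vanish unless $|Z_n(x,y)|\le Cn$, and this holds for at most $Cn^D$ points $y$. So (\ref{close}) gives (iii). \qed

\noindent{\bf Proof of Theorem \ref{EXP}.}

\step1 We show by induction on $j$ that $\psi_j$ decays faster than every power of $\|\xi\|$. Fix $b\ge4$. For large $\xi$, choose an admissible $n$ with $\|\xi\|^b\le n<\|\xi\|^b+K$. By Lemma \ref{smooth} (ii) and (iii), applied with $\eta=1/(4b)$, we have $\phi_n(\xi)=O(n^{-A})$ for every $A$. By Lemma \ref{formal},
$$|\psi_j(\xi)|\le\ve^{-j}\Big(|\phi_n(\xi)|+\sum_{i<j}|\psi_i(\xi)|\Big)+C\ve(1+\|\xi\|)^{C_j}=O\big(\|\xi\|^{C_j-b/2}\big).$$
Since $b$ is arbitrary, the claim follows. Thus the functions
$$q_j(z)=q_j^{\pi x,v}(z):=(2\pi)^{-d}\int_{\h^*}e^{-i\la\xi,z\ra}\psi_j(\xi)\,d\xi$$
are smooth, all their derivatives are bounded, and $q_0=q$.

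\step2 Put $e_N(y)=r_n(y)-\sum_{j\le N}\ve^jq_j(z_y)$. Choose $\eta\le1/8$ with $2\eta(C_{N+1}+d)\le1/2$, and take $A$ large. We apply Fourier inversion to $F_n-\sum_{j\le N+1}\ve^jq_j$.

The frequencies $\|\xi\|\le n^{2\eta}$ contribute $O(\ve^{N+2}n^{2\eta(C_{N+1}+d)})=O(\ve^{N+1})$, by Lemmas \ref{formal} and \ref{smooth} (iii). The other frequencies contribute $O(n^{-A})$, by Lemma \ref{smooth} (ii) and Step 1. We now use Lemma \ref{smooth} (i) and the boundedness of $q_{N+1}$ to get
\begin{equation}\label{unif}
\sup_{y\in O_n}|e_N(y)|\le C\ve^{N+1}\qquad(N\ge0).
\end{equation}

\step3 We show by induction on $j$ that $|q_j(z)|\le Ce^{-c|z|^2}$. Lemma \ref{tail} gives
\begin{equation}\label{crude}
r_n(y)\le C\ve^{-D}e^{-c|z_y|^2}.
\end{equation}
Let $b>0$ be small and $|z|$ large. Choose an admissible $n$ with $e^{b|z|^2}\le n<e^{b|z|^2}+K$. Since $H$ is cocompact, (\ref{cell}) provides $y\in O_n$ with $\|z_y-z\|\le C\ve(1+|z|)^\kappa\le1$. In particular $|z_y|\ge|z|/2$. By (\ref{unif}),
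$$|q_j(z)|\le\ve^{-j}\Big(r_n(y)+\sum_{i<j}|q_i(z_y)|\Big)+C\ve(1+|z|)^\kappa .$$
By (\ref{crude}) and the induction hypothesis, the right-hand side is $O(e^{-c|z|^2})$ if $b$ is small enough.

The same decay for the derivatives follows by repeated use of the inequality
$$\|\nabla f(z)\|\le Ct^{-1}\sup_{\|z'-z\|\le t}|f(z')|+Ct\,\|\nabla^2f\|_\infty,$$
with $t=e^{-c'|z|^2}$ and $c'$ small.

\step4 We now have two bounds on $|e_{N+1}(y)|$. It is at most $C\ve^{N+2}$ by (\ref{unif}), and at most $C\ve^{-D}e^{-c|z_y|^2}$ by Step 3 and (\ref{crude}). Their geometric mean, with weight $1/(N+2+D)$ on the second, is $C\ve^{N+1}e^{-c'|z_y|^2}$. Since $e_N(y)=e_{N+1}(y)+\ve^{N+1}q_{N+1}(z_y)$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{BE}}

By (\ref{count}) and (\ref{tri}), $\sum_{y\in A_n(x)}e^{-c|z_y|^2}\le Cn^{D/2}$. So the first inequality follows from Theorem \ref{EXP} with $N=0$. For the second we use the following lemma.

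\begin{lm}\label{TV}
After enlarging the probability space, there are uniformly bounded $\h$-valued random variables $U_n$ such that the laws of $\delta_\ve(Z_{0,n}\cdot U_n)$ and $Y_1$ are at total variation distance at most $C\ve$.
\end{lm}

\pf On the event $\pi w_n=v$, the variable $Z_{0,n}$ lies in $H\cdot b$ for some $b\in\Omega$. On this event let $U_n$ be uniform on $(-b)\cdot\Omega$, independently of the path. If $Z_{0,n}=h\cdot b$, then $Z_{0,n}\cdot U_n$ is uniform on $h\cdot\Omega$. So the event $\pi w_n=v$ contributes the density $Km(v)r_n(y)$ on the cell $\delta_\ve(h\cdot\Omega)$, where $Z_n(x,y)=h\cdot b$.

By Theorem \ref{EXP}, the decay of $\nabla q$ and (\ref{cell}), we have $r_n(y)=q(z)+O(\ve e^{-c|z|^2})$ for all $z$ in this cell. The cells partition $\h$, and the numbers $Km(v)$ add up to $1$ over the cyclic class. The lemma follows by integration. \qed

Couple the variables so that $\delta_\ve(Z_{0,n}\cdot U_n)=Y_1$ outside an event of probability $C\ve$. Suppose that this equality holds and that exactly one of $\delta_\ve Z_{0,n}$ and $Y_1$ lies in the convex set $B$. Then by (\ref{cell}), $Y_1$ is within Euclidean distance $C\ve(1+|Y_1|)^\kappa$ of $\partial B$.

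Inside a Euclidean ball of radius $R$, the $t$-neighborhood of the boundary of a convex set has volume at most $Ct(R+t)^{d-1}$. We apply this on each shell $j\le|z|<j+1$ and use $q(z)\le Ce^{-c|z|^2}$. The event above then has probability $O(\ve)$, uniformly in $B$. \qed

\subsection{Proof of Theorem \ref{FCLT}}

We may suppose that $n$ is large. Put $b=1/(8\kappa)$, $l=[n^{1-b}]$ and $M=[n/l]\le2n^b$. The letter $L$ stands for a power of $\log n$, which may change from line to line.

\step1 We build the coupling block by block. Given everything constructed up to time $il$, apply Lemma \ref{TV} to the next $l$ steps of the walk. By the scaling property of $Y$, we can choose the next increment of $Y$ so that it has the correct conditional law and
\begin{equation}\label{match}
Y_{il/n,\,(i+1)l/n}=\delta_\ve\big(Z_{il,(i+1)l}\cdot U^i\big)
\end{equation}
with conditional probability at least $1-Cl^{-1/2}$. Here $U^i$ is bounded. These increments of $Y$ are then independent. We complete the path of $Y$ according to its conditional law given them, and run the remaining steps of the walk independently.

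By Lemma \ref{tail} and the decay of $q$, the following hold outside an event of probability $CMl^{-1/2}+Cn^2e^{-c(\log n)^2}\le Cn^{-c}$. The equality (\ref{match}) holds for all $i<M$, and
\begin{equation}\label{mod}
|\delta_\ve Z_{i,j}|,\ |Y_{i/n,\,j/n}|\le\big((j-i)/n\big)^{1/2}\log n\qquad(0\le i<j\le n).
\end{equation}
We work on the event where these hold.

\step2 Put $a_i=\delta_\ve(Z_{0,il},il)$ and $a_i'=\wY_{il/n}$. These points have the same time coordinate. We have $a_{i+1}=a_i*_\ve g_i$ and $a'_{i+1}=a'_i*g'_i$, where $\|g_i-g_i'\|\le\ve L$ by (\ref{match}) and (\ref{cell}). All these points have norm at most $L$.

Let $s_k=\max_{i\le M}\|(a_i-a_i')^{(k)}\|$. By {\bf (P)}, the $\m_k$-component of $a_{i+1}-a_i$ is a polynomial in $\ve$, $g_i$, the time and the components of $a_i$ of weight less than $k$. The same polynomial, evaluated at $\ve=0$, $g_i'$ and $a'_i$, gives the $\m_k$-component of $a_{i+1}'-a_i'$. Hence $s_k\le ML(\ve+\max_{j<k}s_j)$. By induction, $s_k\le\ve M^\kappa L\le n^{-1/4}$.

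By (\ref{mod}), each of the two processes moves by at most $n^{-b/2}L$ in Euclidean norm within a block, including the last incomplete one. Therefore
$$\max_{j\le n}\|\delta_\ve(Z_{0,j},j)-\wY_{j/n}\|\le n^{-b/2}L .$$
Products and inverses are polynomial in all variables, including $\ve$. So we also have $\|\delta_\ve Z_{i,j}-Y_{i/n,\,j/n}\|\le n^{-b/2}L$ for all $i<j$.

\step3 The element $(Z^\Phi_{i,j},j-i)$ is obtained from $(Z_{i,j},j-i)$ by multiplying on both sides by elements of a fixed finite subset of $\h$. Hence the last estimate also holds for $Z^\Phi_{i,j}$. By (\ref{tri}), so does (\ref{mod}), up to a constant factor. Since $|\cdot|$ is subadditive on the vector space $\h$, we obtain
\begin{align*}
\big|\delta_\ve Z^\Phi_{i,j}-Y_{i/n,\,j/n}\big|&\le L\min\big\{n^{-b/(2\kappa)},\ ((j-i)/n)^{1/2}\big\}\\
&\le L\,n^{-b(1-2\alpha)/(2\kappa)}\big((j-i)/n\big)^\alpha .
\end{align*}
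This proves the theorem. \qed

\section{Examples}

In this section $X$ is the Cayley graph associated with a probability measure $\mu$ on $\Gamma$. Then $V_0$ is a point, $K=m=1$, and $\Phi_0$ is the inclusion of $\Gamma$ in $G$. If $\mu$ is not carried by a coset of a proper normal subgroup, then $H=\Gamma$ and $\h=\g$.

\subsection{The Heisenberg group with a drift}

Let $\g$ have the basis $X_1,X_2,X_3$, with $[X_1,X_2]=X_3$ central. Let $\Gamma$ be generated by $X_1$ and $X_2$, and suppose that $H=\Gamma$. Write elements of $\Gamma$ as $u+wX_3$, with $u\in\m_1=\mathrm{span}\{X_1,X_2\}$. Suppose that under $\mu$ the vector $u$ has mean $\rho\ne0$ and a finite covariance matrix $\Sigma$, and that $w$ has a moment of order $2/3$.

Then $\m_2=\{0\}$, $\m_3=\R X_3$ and $D=5$, and {\bf (M)} holds. We have $Y_1=B_1+\int_0^1s\,[\rho,dB_s]$, where $B$ is a Brownian motion on $\m_1$ with covariance $\Sigma$. Let $\sigma^2>0$ be the variance of the $X_3$-coordinate of $[\rho,B_1]$. The variable $\int_0^1(s-\frac12)[\rho,dB_s]$ is independent of $B_1$ and has variance $\sigma^2/12$. So Theorem \ref{LLT} gives, uniformly on $\Gamma$,
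$$n^{5/2}\mu^{*n}(u+wX_3)=\frac{\sqrt{12}}{(2\pi)^{3/2}\sigma\sqrt{\det\Sigma}}\exp\Big(-\frac{\la u-n\rho,\Sigma^{-1}(u-n\rho)\ra}{2n}-\frac{6w^2}{\sigma^2n^3}\Big)+o(1).$$

The central coordinate of $Z_{0,n}$ is of order $n^{3/2}$, in agreement with \cite{T}. The dilation attached to the lower central series divides this coordinate only by $n$, so under that dilation all the mass escapes to infinity. Theorem 2.1 of \cite{IKN}, in its June 2018 preprint version, is stated with that dilation and without the centered condition. This example shows that it cannot hold in that generality, and Theorem \ref{LLT} (1) is the statement that replaces it.

\subsection{A directed walk}

In the same group, let $\mu(X_1)=\mu(X_2)=1/2$. The covariance is now degenerate. We have $\h=\mathrm{span}\{X_1-X_2,X_3\}$ and $D=4$. For $\gamma=(\frac n2+j)X_1+(\frac n2-j)X_2+wX_3\in\Gamma$, Theorem \ref{EXP} and the same computation give
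$$n^2\mu^{*n}(\gamma)=\frac{4\sqrt3}{\pi}\exp\Big(-\frac{2j^2}{n}-\frac{24w^2}{n^3}\Big)+O(n^{-1/2}).$$
This is the classical local limit theorem for the area under a lattice path; compare Tak\'acs \cite{Ta}. Theorem \ref{EXP} gives the analogous statement, to every order, for directed walks on free nilpotent groups of any step.

\subsection{An irrational filtration}

Let $\Gamma$ be the free nilpotent group of step $2$ on three generators. Suppose that $H=\Gamma$ and that the drift is nonzero. Then $\h_3=[\rho,\g]$ is a plane in the three-dimensional center. Hence $D=3+2+6=11$, whereas $\Gamma$ has growth degree $9$. If the coordinates of $\rho$ are linearly independent over $\mathbb Q$, this plane contains no nontrivial element of $\Gamma$. Theorem \ref{LLT} still applies. Under {\bf (M)}, it shows that $n^{11/2}\max_\gamma\mu^{*n}(\gamma)$ converges to $\upsilon\max q>0$.

\end{document}
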